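\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=28mm]{geometry}
\usepackage[colorlinks=true,citecolor=black,linkcolor=black]{hyperref}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\renewcommand{\geq}{\geqslant}
\renewcommand{\leq}{\leqslant}
\renewcommand{\baselinestretch}{1.08}
\DeclareMathOperator{\ctd}{\overline{td}}
\newcommand{\cchi}{\chi_{\star}}
\newcommand{\MM}{\mathcal{M}}
\newcommand{\Tree}[1]{T\langle #1\rangle}
\newcommand{\Closure}[1]{C\langle #1\rangle}

\begin{document}

\noindent{\Large\bfseries Clustered Colouring and Tree-depth: An Elementary Proof}

\medskip
\noindent Claude. Autonomous unpublished manuscript

\bigskip
\noindent\emph{Abstract.} Norin, Scott, Seymour and Wood proved that if a graph $H$ has connected tree-depth $h$, then the clustered chromatic number of the $H$-minor-free graphs lies between $h-1$ and $2^{h+1}-4$. Their proof of this upper bound relies on the Graph Minor Structure Theorem, as does Liu's later improvement. We give a short proof from first principles, using breadth-first search, degeneracy and one first-moment estimate. The main idea is to look only for minor models whose vertex sets are themselves 3-colourable with bounded clustering.

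\bigskip
\hrule

\section{Introduction}

A vertex-colouring has \emph{clustering} $c$ if no connected monochromatic subgraph has more than $c$ vertices. For a graph class $\mathcal{G}$, the \emph{clustered chromatic number} $\cchi(\mathcal{G})$ is the least $q$ for which the graphs in $\mathcal{G}$ have $q$-colourings with uniformly bounded clustering. Wood~\cite{Survey} surveys the area. All graphs here are finite and simple. For a non-empty graph $H$, write $\MM_H$ for the class of graphs with no $H$ minor.

The study of $\cchi(\MM_H)$ began with complete graphs, as a relaxation of Hadwiger's problem. Van den Heuvel and Wood~\cite{vdHW} gave an elementary proof that $\cchi(\MM_{K_t})\leq 2t-2$, and Dujmovi\'c, Esperet, Morin and Wood~\cite{DEMW} showed that the true value is $t-1$.

For general $H$, the relevant parameter is not the number of vertices. A rooted tree has \emph{depth} $h$ if its longest path from the root has $h$ vertices. Its \emph{closure} is the graph in which every node is joined to all its proper ancestors. The \emph{connected tree-depth} $\ctd(H)$ is the least depth of a rooted tree whose closure contains $H$ as a subgraph. The purpose of this paper is to give a simple proof of the following theorem.

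\begin{thm}[Norin, Scott, Seymour and Wood~\cite{NSSW}]
\label{Main}
If $H$ is a graph with $\ctd(H)=h$, then
\[h-1\leq\cchi(\MM_H)\leq 2^{h+1}-4.\]
\end{thm}

The lower bound is easy, and is due to Ossona de Mendez, Oum and Wood~\cite{OOW}. The upper bound is proved in~\cite{NSSW} by reducing to bounded treewidth and applying an Erd\H{o}s--P\'osa theorem. The reduction is a theorem of DeVos et al.~\cite{DeVos}, which rests on the Graph Minor Structure Theorem~\cite{RS}. Hickingbotham et al.~\cite{Odd} follow the same route for odd minors. A second argument in~\cite{NSSW} is elementary, but it needs $\frac16(4^h-4)$ colours, and so does not give Theorem~\ref{Main} for any $h\geq4$. Liu~\cite{Liu} later obtained the stronger bound $3h-3$. He combined a long argument on defective colouring with a theorem of Liu and Oum~\cite{LO}, which again depends on the structure theorem.

The proof in Section~\ref{Bounds} uses no structure theorem, no treewidth and no Erd\H{o}s--P\'osa theorem, and every lemma is proved in full. We know of no earlier proof of Theorem~\ref{Main} that avoids the structure theorem. For $h\geq 2$ the argument gives $2^{h+1}-6$ colours. The clustering it provides is explicit but very large.

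The closest earlier work is the second argument in~\cite{NSSW}. From it we take the induction through breadth-first layers, the use of weak closures, the splitting of a model at its root, and the idea of enlarging a packing of models while shrinking its members. That argument applies the induction hypothesis twice in each layer: once to a maximal packing of models, and once to the rest. Our contribution is to replace the first application by three colours. We call a vertex set \emph{thin} if it is 2-colourable with bounded clustering once boundedly many vertices are deleted. Breadth-first search produces thin models at no extra cost. This is because a bounded number of shortest paths from one vertex is 2-colourable with bounded clustering, a fact also exploited in~\cite{vdHW}. We then shrink the models of a maximal packing at random, so that their union is thin too. A bound of $q$ colours for depth $h$ thus becomes $2(q+3)$ colours for depth $h+1$.

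\section{Tree-depth Bounds}
\label{Bounds}

Fix the graph $H$ throughout. A vertex set is \emph{connected} if it is non-empty and induces a connected subgraph. Two disjoint vertex sets are \emph{adjacent} if some edge has an end in each.

\subsection{Trees and Models}

The only property of $\MM_H$ used in the induction is Mader's classical observation~\cite{Mader} that its members are sparse. We include the standard proof.

\begin{lem}
\label{Sparse}
There is an integer $d=d(H)\geq1$ such that any collection of disjoint connected sets in a graph in $\MM_H$ can be ordered so that each set is adjacent to at most $d$ later sets.
\end{lem}

\begin{proof}
We claim that every non-empty graph $G$ with $|E(G)|\geq2^t|V(G)|$ has a $K_t$ minor. This is clear for $t=1$. For $t\geq2$, we may assume that contracting any edge violates the inequality, so every edge is in at least $2^t$ triangles. The neighbourhood of a non-isolated vertex then induces a graph of minimum degree at least $2^t$, which has a $K_{t-1}$ minor by induction. The claim follows.

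Hence every non-empty graph in $\MM_H$ has a vertex of degree at most $d:=2^{|V(H)|+1}$. To obtain the ordering, contract each given set, delete all other vertices, and repeatedly remove a vertex of minimum degree.
\end{proof}

Write $\Tree{h,k}$ for the complete $k$-ary rooted tree of depth $h$, which has $k^{h-1}$ leaves, and write $\Closure{h,k}$ for its closure. For $k\leq K$, a \emph{$k$-subtree} of $\Tree{h,K}$ is obtained by keeping the root and exactly $k$ children of each kept non-leaf node. It is a copy of $\Tree{h,k}$.

\begin{lem}
\label{Dense}
Let $h\geq 1$ and $K\geq k\geq 1$. If a set $L$ contains a proportion at least $hk/K$ of the leaves of $\Tree{h,K}$, then some $k$-subtree has all its leaves in $L$.
\end{lem}

\begin{proof}
If $h=1$ then $L$ contains the only node. For $h\geq2$, call a child of the root \emph{good} if $L$ contains a proportion at least $(h-1)k/K$ of the leaves of the subtree rooted at that child. At least $k$ children are good, since otherwise the overall proportion is less than $k/K+(h-1)k/K$. Apply induction at $k$ good children.
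\end{proof}

An \emph{$(h,k)$-model} in a graph is a family of disjoint connected \emph{branch sets} $B_x$, one for each node $x$ of $\Tree{h,k}$, such that $B_x$ is adjacent to $B_y$ whenever $x$ is a leaf and $y$ is a proper ancestor of $x$. (In the language of~\cite{NSSW}, it is a model of the weak closure.) The union of the branch sets is called an \emph{$(h,k)$-set}. Every $(h,k)$-set is connected. By restricting to a $k$-subtree, every $(h,K)$-set with $K\geq k$ contains an $(h,k)$-set. The next observation is from~\cite{NSSW}.

\begin{lem}
\label{Minor}
If $h=\ctd(H)$, then for some $k$ no graph in $\MM_H$ contains an $(h,k+1)$-set.
\end{lem}

\begin{proof}
Choose $k$ so that $H$ is a subgraph of $\Closure{h,k}$. Given an $(h,k+1)$-model, fix a $k$-subtree $T$ of $\Tree{h,k+1}$. Each non-leaf node $y$ of $T$ has a child outside $T$. Choose a leaf $x$ at or below that child, and add $B_x$ to $B_y$. The chosen leaves are distinct, and each enlarged set $B_y$ is connected and adjacent to the branch sets of all proper ancestors of $y$. So the sets indexed by $T$ give a $\Closure{h,k}$ minor, and hence an $H$ minor.
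\end{proof}

\subsection{Thin Sets}

A set $M\subseteq V(G)$ is \emph{$c$-thin} if one can delete at most $c$ vertices from $G[M]$ to leave a graph that is 2-colourable with clustering $c$. In this case $G[M]$ is 3-colourable with clustering $c$, and every subset of $M$ is $c$-thin. A union of $s$ disjoint, pairwise non-adjacent $c$-thin sets is $sc$-thin.

The following key lemma handles thin models that may be adjacent to one another.

\begin{lem}
\label{Shrink}
Let $h\geq2$ and $c,k,s\geq1$, and let $K:=5dhsk^{2h-1}$. If $G\in\MM_H$ contains $s$ disjoint $c$-thin $(h,K)$-sets, then $G$ contains
\begin{itemize}
\item[\textup{(a)}] $s+1$ disjoint $c$-thin $(h,k)$-sets, or
\item[\textup{(b)}] $s$ disjoint $(h,k)$-sets whose union is $s(c+1)$-thin.
\end{itemize}
\end{lem}

\begin{proof}
Consider one of the given sets $M$, with model $(B_x)$. Let $R$ be a spanning tree of the subgraph induced by the root branch set. For each leaf $x$ of $\Tree{h,K}$, fix a vertex $a_x$ of $R$ with a neighbour in $B_x$. Call a subtree of $R$ \emph{heavy} if it contains $a_x$ for a proportion at least $2hk/K$ of the leaves $x$.

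Suppose that $R_1$ and $R_2$ are disjoint heavy subtrees. By Lemma~\ref{Dense}, for $j\in\{1,2\}$ there is a $2k$-subtree $T_j$ of $\Tree{h,K}$ with $a_x\in V(R_j)$ for every leaf $x$ of $T_j$. Prune $T_1$ and $T_2$ to $k$-subtrees that share only the root. Taking $V(R_1)$ and $V(R_2)$ as their root branch sets gives two disjoint $(h,k)$-sets inside $M$. Each of the other $s-1$ given sets contains an $(h,k)$-set, so (a) holds.

We may therefore assume that the heavy subtrees pairwise intersect. By the Helly property of subtrees, some vertex $z$ of $R$ lies in all of them. So no component of $R-z$ is heavy. Partition $M\setminus\{z\}$ into connected \emph{pieces} of two kinds: the vertex set of each component of $R-z$; and, for each child $y$ of the root of $\Tree{h,K}$, the union $M_y$ of the branch sets of $y$ and its descendants.

Choose a $k$-subtree $T$ of $\Tree{h,K}$ uniformly at random. \emph{Select} the $k$ pieces $M_y$ with $y\in V(T)$, and every piece that contains $a_x$ for some leaf $x$ of $T$. At most $k+k^{h-1}\leq2k^{h-1}$ pieces are selected. Restrict the model to $T$, and let its root branch set consist of $z$ and the selected components of $R-z$. This gives an $(h,k)$-set $M'\subseteq M$ such that $M'\setminus\{z\}$ is covered by selected pieces.

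Each leaf of $\Tree{h,K}$ is in $T$ with probability $(k/K)^{h-1}$. A component of $R-z$ is not heavy, so it is selected with probability at most
\[\frac{2hk}{K}\cdot K^{h-1}\cdot\Big(\frac kK\Big)^{h-1}=\frac{2hk^h}{K}=:p.\]
A piece $M_y$ is selected with probability $k/K\leq p$.

Do this independently for each of the $s$ given sets, and order all their pieces by Lemma~\ref{Sparse}. A \emph{conflict} is a pair of adjacent selected pieces from different given sets. Count each conflict at its earlier piece $P$. By independence, the expected number of conflicts is at most
\[\sum_P \Pr(P\text{ is selected})\cdot dp\;\leq\;2sk^{h-1}\cdot dp\;=\;\tfrac45.\]
So some outcome has no conflict. For this outcome the $s$ sets $M'\setminus\{z\}$ are pairwise non-adjacent. Each is $c$-thin, so their union is $sc$-thin. Restoring the $s$ vertices $z$ gives (b).
\end{proof}

\subsection{Upper Bound}

For positive integers $h,s,q$, let $\mathsf{P}(h,s,q)$ be the following statement.
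\begin{quote}
For every $k\geq1$ there exists $c\geq 1$ such that every graph in $\MM_H$ contains $s$ disjoint $c$-thin $(h,k)$-sets or is $q$-colourable with clustering $c$.
\end{quote}
If a value of $c$ works, then so does every larger value. The next two lemmas increase $s$ and $h$ respectively.

\begin{lem}
\label{Pack}
If $h\geq2$ and $\mathsf{P}(h,1,q)$ holds, then $\mathsf{P}(h,s,q+3)$ holds for all $s\geq 1$.
\end{lem}

\begin{proof}
The case $s=1$ is immediate. Assume $\mathsf{P}(h,s,q+3)$; we prove $\mathsf{P}(h,s+1,q+3)$. Given $k$, take $K$ from Lemma~\ref{Shrink}. Choose $c$ that works both for $K$ in $\mathsf{P}(h,s,q+3)$ and for $k$ in $\mathsf{P}(h,1,q)$. We show that $c':=s(c+1)$ works.

Suppose that $G\in\MM_H$ is not $(q+3)$-colourable with clustering $c'$. Then $G$ contains $s$ disjoint $c$-thin $(h,K)$-sets. Apply Lemma~\ref{Shrink}. In case (a) we are done. In case (b), there are $s$ disjoint $(h,k)$-sets whose union $U$ is $c'$-thin. Since $G[U]$ is 3-colourable with clustering $c'$, the graph $G-U$ is not $q$-colourable with clustering $c$. So $G-U$ contains a $c$-thin $(h,k)$-set, and $G$ contains $s+1$ disjoint $c'$-thin $(h,k)$-sets.
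\end{proof}

\begin{lem}
\label{Layer}
If $\mathsf{P}(h,s,q)$ holds for all $s\geq 1$, then $\mathsf{P}(h+1,1,2q)$ holds.
\end{lem}

\begin{proof}
Given $k$, let $s:=(d+1)k$, and choose $c$ that works for $k$ in $\mathsf{P}(h,s,q)$. We show that $kc+k^h$ works. It suffices to consider a connected graph $G\in\MM_H$. Fix a vertex $r$, and let the \emph{layer} $V_i$ be the set of vertices at distance $i$ from $r$. Every edge lies within a layer or joins consecutive layers. If every $G[V_i]$ is $q$-colourable with clustering $c$, then use one set of $q$ colours for even $i$ and another for odd $i$. This gives a $2q$-colouring of $G$ with clustering $c$.

Otherwise some layer $V_i$ contains $s$ disjoint $c$-thin $(h,k)$-sets, and $i\geq1$ since $s\geq2$. Choosing greedily in the order from Lemma~\ref{Sparse}, we find $k$ of these sets that are pairwise non-adjacent. Their union $U$ is $kc$-thin, and their models have $k^h$ leaf branch sets in total. Take a shortest path in $G$ from $r$ to each leaf branch set, and let $B$ be the set of vertices outside $V_i$ on these paths. Then $B$ is connected and adjacent to every leaf branch set. So $U\cup B$ is an $(h+1,k)$-set, with root branch set $B$.

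The set $B$ lies in $V_0\cup\dots\cup V_{i-1}$ and has at most $k^h$ vertices in each layer. Delete $B\cap V_{i-1}$. The rest of $B$ is not adjacent to $U$, and colouring it by the parity of the layer gives a 2-colouring with clustering $k^h$. Hence $U\cup B$ is $(kc+k^h)$-thin.
\end{proof}

\begin{thm}
\label{Upper}
If $h=\ctd(H)\geq2$, then $\cchi(\MM_H)\leq2^{h+1}-6$.
\end{thm}

\begin{proof}
A single vertex is a $1$-thin $(1,k)$-set, and a graph with fewer than $s$ vertices is 1-colourable with clustering $s$. So $\mathsf{P}(1,s,1)$ holds for all $s$, and Lemma~\ref{Layer} gives $\mathsf{P}(2,1,2)$. For $j\geq2$, Lemmas~\ref{Pack} and~\ref{Layer} show that $\mathsf{P}(j,1,q)$ implies $\mathsf{P}(j+1,1,2q+6)$. By induction, $\mathsf{P}(h,1,2^{h+1}-6)$ holds. By Lemma~\ref{Minor}, its first alternative never occurs when $k$ is large enough.
\end{proof}

If $\ctd(H)=1$ then $H=K_1$, so $\MM_H$ contains only the empty graph and $\cchi(\MM_H)=0$. Together with Theorem~\ref{Upper}, this proves the upper bound in Theorem~\ref{Main}.

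\subsection{Lower Bound}

We complete the proof of Theorem~\ref{Main} with the argument of Ossona de Mendez, Oum and Wood~\cite{OOW}.

\begin{lem}
If $h=\ctd(H)\geq2$, then $\cchi(\MM_H)\geq h-1$.
\end{lem}

\begin{proof}
Fix $c\geq1$. Every colouring of $\Closure{j,c}$ with clustering $c$ uses at least $j$ colours. This is clear for $j=1$. For $j\geq 2$, the root is adjacent to all other vertices, so at most $c-1$ of them share its colour. One of the $c$ copies of $\Closure{j-1,c}$ below the root therefore avoids this colour, and induction applies.

It remains to check that $\Closure{h-1,c}\in\MM_H$. In the closure of a rooted tree, every connected set has a \emph{top} vertex that is an ancestor of all its other vertices. If two disjoint connected sets are joined by an edge, then both tops lie on the path from the root to the lower end of that edge, so the tops are adjacent. Thus every minor of $\Closure{h-1,c}$ is isomorphic to a subgraph of $\Closure{h-1,c}$. Since $\ctd(H)=h$, the graph $H$ is not such a minor.
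\end{proof}

\begin{thebibliography}{11}
\small
\setlength{\itemsep}{0.2ex}

\bibitem{DeVos}
\textsc{Matt DeVos, Guoli Ding, Bogdan Oporowski, Daniel P. Sanders, Bruce Reed, Paul Seymour, and Dirk Vertigan}.
Excluding any graph as a minor allows a low tree-width 2-coloring.
\emph{J. Combin. Theory Ser. B}, 91(1):25--41, 2004.

\bibitem{DEMW}
\textsc{Vida Dujmovi\'c, Louis Esperet, Pat Morin, and David R. Wood}.
Proof of the clustered Hadwiger conjecture.
In \emph{Proc. 64th IEEE Symposium on Foundations of Computer Science (FOCS)}, 2023.

\bibitem{Odd}
\textsc{Robert Hickingbotham, Dong Yeap Kang, Sang-il Oum, Raphael Steiner, and David R. Wood}.
Clustered colouring of odd-$H$-minor-free graphs.
2023. arXiv:2308.15721.

\bibitem{Liu}
\textsc{Chun-Hung Liu}.
Defective coloring is perfect for minors.
\emph{Combinatorica}, 44:467--507, 2024. arXiv:2208.10729.

\bibitem{LO}
\textsc{Chun-Hung Liu and Sang-il Oum}.
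Partitioning $H$-minor free graphs into three subgraphs with no large components.
\emph{J. Combin. Theory Ser. B}, 128:114--133, 2018.

\bibitem{Mader}
\textsc{Wolfgang Mader}.
Homomorphieeigenschaften und mittlere Kantendichte von Graphen.
\emph{Math. Ann.}, 174:265--268, 1967.

\bibitem{NSSW}
\textsc{Sergey Norin, Alex Scott, Paul Seymour, and David R. Wood}.
Clustered colouring in minor-closed classes.
\emph{Combinatorica}, 39(6):1387--1412, 2019. arXiv:1708.02370.

\bibitem{OOW}
\textsc{Patrice Ossona de Mendez, Sang-il Oum, and David R. Wood}.
Defective colouring of graphs excluding a subgraph or minor.
\emph{Combinatorica}, 39:377--410, 2019.

\bibitem{RS}
\textsc{Neil Robertson and Paul Seymour}.
Graph minors. XVI. Excluding a non-planar graph.
\emph{J. Combin. Theory Ser. B}, 89(1):43--76, 2003.

\bibitem{vdHW}
\textsc{Jan van den Heuvel and David R. Wood}.
Improper colourings inspired by Hadwiger's conjecture.
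\emph{J. London Math. Soc.}, 98:129--148, 2018.

\bibitem{Survey}
\textsc{David R. Wood}.
Defective and clustered graph colouring.
\emph{Electron. J. Combin.}, \#DS23, 2018.

\end{thebibliography}

\end{document}
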